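# A short proof of the Delaigle–Hall theorem on regression from homogeneously pooled tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delaigle and Hall (2012) found the asymptotic distribution and the integrated squared error of a nonparametric prevalence estimator computed from group tests on pools of consecutive order statistics. We give a short, self-contained proof of both conclusions, under weaker hypotheses. The main observation is that the errors caused by variation within pools add up to at most the total variation of one smooth function, which makes them negligible against the sampling noise. The proof needs no spacing estimates, no uniform convergence of the estimator and no moments beyond the fourth.

## 1. The theorem

Let $\mathcal X=(X_1,\dots,X_N)$ be an i.i.d. sample from a fixed distribution on $\mathbb R$. Given $\mathcal X$, let $Y_1,\dots,Y_N$ be independent Bernoulli variables with means $p(X_i)$. Here $p=\delta\pi$, where $\pi\ge0$ is a fixed function and $\delta=\delta(N)>0$.

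Sort the sample and cut it into consecutive pools of size $\nu=\nu(N)$, a divisor of $N$. Pool $j$ has covariates $X_{1j},\dots,X_{\nu j}$, with mean $\bar X_j$. We observe the covariates and the indicators $Z_j$ that every response in pool $j$ is zero. Put
$$q=1-p,\qquad \mu=q^\nu .$$
The estimator of Delaigle and Hall [DH] is
$$\hat p(x)=1-\hat\mu(x)^{1/\nu},\qquad \hat\mu(x)=\sum_j a_j(x)Z_j .$$
The weights $a_j(x)$ are measurable functions of $(x,\mathcal X)$ with sum $1$. In the notation of [DH], $a_j=w_j/\sum_k w_k$.

Weights may be negative, and [DH] do not specify the root of a negative number. For $t<0$ we allow any measurable definition with $|t^{1/\nu}|\le 1+|t|$, such as $0$ or $\pm|t|^{1/\nu}$.

Let $I$ be a compact interval inside an open interval $J$. Let $h=h(N)>0$ be the bandwidth, and put $n=Nh/\nu$. The conditions on the weights at a point $x\in I$ are:

- **(W1)** $\sum_j a_j(\bar X_j-x)=0$.
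- **(W2)** $\sum_j a_j(\bar X_j-x)^2=h^2b(x)+o_p(h^2)$.
- **(W3)** $\sum_j a_j^2=v(x)/n+o_p(1/n)$.
- **(W4)** $\sum_j|a_j|=O_p(1)$ and $\sum_j a_j^4=O_p(n^{-3})$.
- **(W5)** $a_j=0$ if $|\bar X_j-x|>C_0h$, where $C_0>0$ is a constant.

The conditions on the model are:

- **(M1)** Every nondegenerate subinterval of $J$ has positive probability.
- **(M2)** $p$ is bounded away from $1$ on $I$, uniformly in $N$.
- **(M3)** $\pi$ is twice continuously differentiable on $J$.
- **(M4)** $h\to0$ and $\nu^2/(Nh\delta)\to0$.

Define
$$A=\Big[\frac{q^{2-\nu}(1-q^\nu)\,v}{\nu Nh}\Big]^{1/2},\qquad
B=\frac12h^2\Big\{p''-\frac{(\nu-1)(p')^2}{q}\Big\}b,$$
$$s=\Big(\frac{\delta}{Nh}\Big)^{1/2},\qquad r=s+\delta h^2 .$$

**Theorem 1.** *Assume (M1)–(M4) and $\nu\delta=O(1)$.*

*(a) If (W1)–(W5) hold at $x\in I$, then $A(x)=O(s)$, $B(x)=O(\delta h^2)$ and*
$$\hat p(x)-p(x)=A(x)V(x)+B(x)+o_p(r),$$
*where $V(x)$ converges in distribution to $N(0,1)$.*

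*(b) If (W1)–(W5) hold uniformly on $I$, and $b,v$ are bounded and measurable, then*
$$\int_I(\hat p-p)^2=\int_I(A^2+B^2)+o_p\Big(\delta^2h^4+\frac{\delta}{Nh}\Big).$$

As usual, "uniformly" means that the $O_p$ and $o_p$ bounds apply to the supremum over $x\in I$.

## 2. Previous work and what is new

Theorem 3.1 of [DH] has exactly these conclusions. Its hypotheses, Conditions S and T there, imply ours. They also require:

- a continuous design density bounded away from zero on $J$;
- Hölder continuity of $\pi''$, and continuity of $b$ and $v$;
- $\sum_j|a_j|^k=O_p(n^{1-k})$ for every integer $k\ge1$;
- $N^\varepsilon\nu^2/(Nh\delta)\to0$ for some $\varepsilon>0$;
- for part (b), their condition (3.3): for some $C,\varepsilon>0$, $\sum_j|a_j(x)-a_j(y)|\le O_p(1)|x-y|^\varepsilon$, uniformly over $x,y\in I$ with $|x-y|\le N^{-C}$.

To my knowledge, the original proof is the only earlier proof of this theorem. Related results concern other designs or estimators. Delaigle and Meister [DM] treat random pools. Wang, Zhou and Kulasekera [WZK] prove asymptotic normality of a local likelihood estimator. Wang, Mou, Li and Huang [WMLH, Theorem 4.2] treat homogeneous pools of bounded size with averaged continuous responses.

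The contribution here is a simpler proof, which also removes the extra hypotheses. As in [DH], we condition on $\mathcal X$, separate bias from noise and apply Lyapunov's theorem. The other ingredients change as follows; equation numbers in the table refer to [DH].

| Task | Proof in [DH] | Proof here |
|---|---|---|
| Variation within pools | Uniform bound on pool widths and expansion of a product of $\nu$ factors, (6.1)–(6.2) | One total variation inequality |
| Asymptotic normality | Moments of an order depending on $\varepsilon$ | Fourth moments |
| Linearizing the root under the integral | A grid, Rosenthal's inequality and a sup-norm bound, (6.11)–(6.13) | One pointwise inequality and the same fourth moments |
| Concentration of the integral | Separate variance calculations for the quadratic and cross terms, (6.16)–(6.20) | One covariance bound |

Two of these devices have precedents elsewhere. Total variation is used to control blocks of order statistics in sliced inverse regression [HC, ZN]. Independence at distances beyond the bandwidth is standard in the study of norms of kernel estimators; see [GMZ].

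## 3. Proof of Theorem 1

Write $E_{\mathcal X}$ for expectation given $\mathcal X$. By the conditional Markov inequality, $W\ge0$ and $E_{\mathcal X}W=o_p(u_N)$ imply $W=o_p(u_N)$. We may discard events that depend only on $\mathcal X$ and have probability tending to zero. The letter $C$ denotes constants independent of $N$ and $x$.

Steps 1–3 serve both parts of the theorem. Their estimates hold at the given $x$ in case (a), and uniformly in $x\in I$ in case (b).

### Elementary bounds

Put $\lambda=\nu\delta=O(1)$. By (M4), $n\lambda=Nh\delta\to\infty$. Hence $n\to\infty$ and $\nu/N=h/n\to0$. Also,
$$\frac\lambda n=\nu^2s^2,\qquad
\nu^2s=\lambda\Big(\frac{\nu^2}{Nh\delta}\Big)^{1/2}\to0,\qquad
\nu r=\nu s+\lambda h^2\to0. \tag{1}$$

Since $\delta$ is bounded and $\pi$ is continuous, we can fix $\eta>0$ so that the closed $2\eta$-neighbourhood $K$ of $I$ lies in $J$, and $q$ is bounded away from zero on $K$ uniformly in $N$. On $K$, for some constant $\mu_0>0$,
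$$\mu\ge e^{-\nu p/q}\ge\mu_0,\qquad \lambda\pi\mu\le1-\mu\le\lambda\pi ,\tag{2}$$
$$\mu'=-\lambda\frac\mu q\,\pi',\qquad
\mu''=-\lambda\frac\mu q\Big\{\pi''-(\lambda-\delta)\frac{(\pi')^2}{q}\Big\}.\tag{3}$$
Thus $\mu'$ and $\mu''$ are $O(\lambda)$ on $K$. The functions $\mu$ and $1/q$ are bounded and Lipschitz uniformly in $N$, so the functions $\mu''/\lambda$ are equicontinuous on $K$.

Let $c=q/(\nu\mu)\asymp1/\nu$. This is the derivative of $t\mapsto t^{1/\nu}$ at $t=\mu$. The definitions of $A$ and $B$ become
$$A^2=c^2\mu(1-\mu)\frac vn=O(s^2),\qquad B=-\tfrac12\,c\,h^2b\,\mu''=O(\delta h^2).\tag{4}$$

### Step 1. The total variation bound

Call pool $j$ *active* at $x$ if $a_j(x)\ne0$. All sums in this proof run over active pools. Let $H_j$ be the interval spanned by pool $j$.

First we check that active pools lie in $K$. The set $\{y:\eta<\operatorname{dist}(y,I)\le2\eta\}$ consists of two fixed intervals. By (M1), the law of large numbers and $\nu/N\to0$, we may assume that each contains more than $\nu$ observations. No pool can then stretch across either of them. Once $C_0h\le\eta$, the mean of an active pool is within $\eta$ of $I$, so $H_j\subset K$.

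Given $\mathcal X$, the $Z_j$ are independent Bernoulli variables with means
$$m_j=\prod_{i=1}^\nu q(X_{ij})=\prod_{i=1}^\nu\mu(X_{ij})^{1/\nu}.$$
This is a geometric mean, so it lies between the minimum and maximum of $\mu$ on $H_j$. So does $\mu(\bar X_j)$. The intervals $H_j$ have disjoint interiors, and therefore the errors $e_j=m_j-\mu(\bar X_j)$ satisfy
$$\sum_j|e_j|\le\sum_j\int_{H_j}|\mu'|\le\int_K|\mu'|=O(\lambda).\tag{5}$$
We will combine this with a consequence of (W4):
$$\max_j|a_j|\le\Big(\sum_j a_j^4\Big)^{1/4}=o_p(n^{-1/2}).\tag{6}$$

### Step 2. Bias and moments

Write $\hat\mu(x)-\mu(x)=\beta+\Delta$, where
$$\beta=\sum_j a_j\{\mu(\bar X_j)-\mu(x)\}+\sum_j a_je_j,\qquad
\Delta=\sum_j a_j(Z_j-m_j).$$

*Bias.* By Taylor's theorem and the equicontinuity of $\mu''/\lambda$, uniformly for $|y-x|\le C_0h$,
$$\mu(y)-\mu(x)=\mu'(x)(y-x)+\tfrac12\mu''(x)(y-x)^2+o(\lambda h^2).$$
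By (W1), (W2) and (W4), the first sum in $\beta$ is therefore $\frac12h^2b\mu''+o_p(\lambda h^2)$. By (5) and (6), the second is $o_p(\lambda n^{-1/2})$, which is $o_p(\nu s)$ by (1). Hence
$$-c\beta=B+o_p(r),\qquad \beta=O_p(\nu r)=o_p(1).\tag{7}$$

*Variance.* Put $\sigma^2=E_{\mathcal X}\Delta^2=\sum_j a_j^2m_j(1-m_j)$. The function $t(1-t)$ is $1$-Lipschitz on $[0,1]$, and $|m_j-\mu(x)|\le|e_j|+C\lambda h$. So (5), (6) and (W3) give
$$\Big|\sigma^2-\mu(1-\mu)\sum_j a_j^2\Big|
\le\max_j a_j^2\sum_j|e_j|+C\lambda h\sum_j a_j^2=o_p(\lambda/n).$$
Using (W3) again, with (1), (2) and (4), we get
$$c^2\sigma^2=A^2+o_p(s^2),\qquad \sigma=O_p(\nu s).\tag{8}$$

*Fourth moment.* We have $E_{\mathcal X}(Z_j-m_j)^4\le m_j(1-m_j)\le\sup_K(1-\mu)\le C\lambda$. By (W4) and $n\lambda\to\infty$,
$$\kappa:=\sum_j a_j^4E_{\mathcal X}(Z_j-m_j)^4=O_p(\lambda/n^3)=o_p(\nu^4s^4).\tag{9}$$
Independence then gives
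$$E_{\mathcal X}\Delta^4\le3\sigma^4+\kappa=O_p(\nu^4s^4).\tag{10}$$

### Step 3. Linearizing the root

Put $\rho=\hat\mu^{1/\nu}-\mu^{1/\nu}-c(\beta+\Delta)$. By (7), we may assume $|\beta|\le\mu_0/4$. Then, for every value of $\Delta$,
$$|\rho|\le C\big(\beta^2/\nu+\Delta^2\big).\tag{11}$$
Indeed, if $|\Delta|\le\mu_0/4$, both $\mu$ and $\hat\mu$ lie in $[\mu_0/2,\infty)$. There the second derivative of $t^{1/\nu}$ is $O(1/\nu)$, and Taylor's theorem gives (11). If $|\Delta|>\mu_0/4$, then simply $|\rho|\le C(1+|\Delta|)\le C'\Delta^2$.

By (11), (7), (10) and (1),
$$E_{\mathcal X}\rho^2=O_p\{(\nu r)^2r^2+(\nu^2s)^2s^2\}=o_p(r^2).$$
Since $\hat p-p=-c\beta-c\Delta-\rho$, it follows from (7) that
$$\hat p-p=L+R,\qquad L=B-c\Delta,\qquad E_{\mathcal X}R^2=o_p(r^2).\tag{12}$$

### Step 4. Proof of (a)

By (12), $R=o_p(r)$.

Suppose $\pi(x)v(x)>0$. Then $A\asymp s$ by (2) and (4). By (8) and (9), $c\sigma/A\to1$ and $\kappa/\sigma^4\to0$ in probability. The latter is Lyapunov's condition with fourth moments. Hence, for each $t$, $P(\Delta/\sigma\le t\mid\mathcal X)$ converges in probability to the standard normal distribution function at $t$. Taking expectations gives $\Delta/\sigma\Rightarrow N(0,1)$. So (a) holds with $V=-c\Delta/A$.

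If $\pi(x)v(x)=0$, then $A=0$, and (8) gives $c\Delta=o_p(s)$. So (a) holds with any standard normal $V$.

### Step 5. Proof of (b)

Let $\|\cdot\|$ be the norm of $L^2(I)$. By Fubini's theorem, (8) and (12),
$$E_{\mathcal X}\|L\|^2=\int_I(B^2+c^2\sigma^2)=\int_I(A^2+B^2)+o_p(r^2),\qquad \|R\|=o_p(r).$$

If $|x-y|>2C_0h$, no pool is active at both points, so $L(x)$ and $L(y)$ are conditionally independent. The remaining pairs $(x,y)\in I^2$ have area at most $4C_0h|I|$. By the Cauchy–Schwarz inequality, (4) and (10),
$$\operatorname{var}_{\mathcal X}\|L\|^2
=\iint_{I^2}\operatorname{cov}_{\mathcal X}\{L(x)^2,L(y)^2\}\,dx\,dy
\le4C_0h|I|\,\sup_I E_{\mathcal X}L^4=O_p(hr^4).$$
Since $h\to0$, Chebyshev's inequality yields $\|L\|^2=\int_I(A^2+B^2)+o_p(r^2)$. In particular $\|L\|=O_p(r)$, and so
$$\|\hat p-p\|^2=\{\|L\|+o_p(r)\}^2=\int_I(A^2+B^2)+o_p(r^2).$$
Finally, $r^2\le2\{\delta^2h^4+\delta/(Nh)\}$. This proves Theorem 1. ∎

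**Remark.** Under the extra hypotheses of [DH], even our mild restriction on roots of negative numbers is immaterial. In that case $n\ge N^\varepsilon$ eventually. Hoeffding's inequality gives $P(|\Delta(x)|>\mu_0/4\mid\mathcal X)\le2\exp\{-\mu_0^2/(8\sum_j a_j^2)\}$. A union bound over a polynomially fine grid, together with (7) and their condition (3.3), then gives $P(\inf_I\hat\mu>0)\to1$. The proof above does not use this fact.

## 4. Complement: over-pooling

Theorems 3.2 and 3.3 of [DH] concern the different regime $\lambda=\nu\delta\to\infty$. They are not needed for Theorem 1. We record short proofs, noting where our statements differ from the printed ones.

**Proposition 2.** *Assume (M2), (M3), and that $X_1$ has a density bounded away from zero on $J$. Let (W1)–(W5) hold at a point $x\in I$ where $\pi,b,v$ are nonzero. If $\lambda\to\infty$, $\lambda h\to0$ and $n\mu(x)\to\infty$, then at $x$,*
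$$\hat p-p=AV+\{1+o_p(1)\}B+o_p(\delta h^2),\qquad V\Rightarrow N(0,1).$$

The hypotheses of [DH, Theorem 3.2] imply these. That theorem omits the last term, which is absorbed by $o_p(1)B$ unless $\pi'(x)=\pi''(x)=0$. In that exceptional case $B=0$, and we keep the term to cover the remaining bias.

*Proof.* Here $\delta$ is bounded, $h\to0$, $n\to\infty$ and $\mu(x)\to0$. Repeat Step 1 with $K=[x-2C_0h,x+2C_0h]$ and the two intervals $\{y:C_0h<|y-x|\le2C_0h\}$. Their counts are binomial, with means at least a positive constant times $Nh=n\nu$. By Chebyshev's inequality, both counts exceed $\nu$ with probability tending to one.

On $K$ we have $(\log\mu)'=O(\lambda)$, and the expression in braces in (3) varies by $o(1)+O(\lambda h)=o(1)$. Hence, uniformly for $y\in K$,
$$\mu(y)=\{1+o(1)\}\mu(x),\qquad \mu''(y)=\{1+o(1)\}\mu''(x)+o\{\lambda\mu(x)\}.$$
Thus $m_j=\{1+o(1)\}\mu(x)$ uniformly over active pools, and $\sum_j|e_j|\le\int_K|\mu'|=o\{\mu(x)\}$. The calculations of Step 2 now give
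$$\beta=\{1+o_p(1)\}\tfrac12h^2b\mu''+o_p(\lambda\mu h^2+\mu n^{-1/2}),$$
$$\sigma^2=\{1+o_p(1)\}\mu(1-\mu)v/n,\qquad \kappa=O_p(\mu/n^3).$$
So $\kappa/\sigma^4=O_p\{1/(n\mu)\}=o_p(1)$, and $c\Delta/A\Rightarrow N(0,1)$ as in Step 4.

Also $(\beta+\Delta)/\mu=O_p\{\lambda^2h^2+(n\mu)^{-1/2}\}=o_p(1)$. The mean value theorem therefore gives $\hat p-p=-\{1+o_p(1)\}c(\beta+\Delta)$. The result follows because $c\lambda\mu h^2\le\delta h^2$ and $c\mu n^{-1/2}=O(A)$. ∎

**Proposition 3.** *Let $X_1$ be uniform on $[-\frac12,\frac12]$, and let $x$ be an interior point. Suppose that $\sup_N\delta<1$, $\lambda\to\infty$ and $(\nu^3\delta)^{1/2}=o\{N(1-\delta)^\nu\}$. There are functions $\pi_N\ge0$, uniformly bounded together with their first two derivatives, such that*
$$\liminf_{N\to\infty}\ \inf_{\check p}\ \max_{p\in\{\delta,\,\delta\pi_N\}}
P_p\Big[|\check p(x)-p(x)|>\tfrac13\delta^{3/5}(N\lambda)^{-2/5}\{1-p(x)\}^{-2\nu/5}\Big]>0,$$
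*where the infimum is over all estimators based on the pooled data.*

This is [DH, Theorem 3.3], with the infimum and maximum in the minimax order that its proof addresses. We use Le Cam's two-point method with the same alternatives as [DH]. A divergence bound replaces their limit theorem for the likelihood ratio.

*Proof.* Put $m=(1-\delta)^\nu$ and $t=(N\nu\delta^2m)^{-1/5}$. Then $m\to0$ and $(\lambda t^2)^{5/2}=(\nu^3\delta)^{1/2}/(Nm)\to0$, so $t\to0$. Take a smooth function $\psi$, supported on $[-\frac12,\frac12]$, with $0\le\psi\le1=\psi(0)$. Set
$$\pi_N(y)=1+t^2\psi\{(y-x)/t\}.$$

Let $k_j\le\nu$ count the members of pool $j$ within $t/2$ of $x$. Then $E\sum_jk_j^2\le\nu Nt$. The conditional mean of $Z_j$ is $m$ under $p=\delta$. Under $p=\delta\pi_N$ it is some $m_j$ with
$$0\le m-m_j\le m\delta t^2k_j/(1-\delta).$$
Bounding each Bernoulli Kullback–Leibler divergence by the $\chi^2$ divergence, the divergence between the two laws of the data satisfies
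$$D\le E\sum_j\frac{(m_j-m)^2}{m(1-m)}\le Cm\delta^2t^4\,\nu Nt=C .$$
By the Bretagnolle–Huber inequality [T, Theorem 2.2(iii)], every test between two laws with divergence $D$ errs with probability at least $e^{-D}/4$ under one of them.

The two values of $p(x)$ differ by $\delta t^2=\delta^{3/5}(N\lambda)^{-2/5}m^{-2/5}$. Since $\lambda t^2\to0$, both thresholds in the proposition equal $\{\frac13+o(1)\}\delta t^2$. Apply the testing bound to the test that chooses the value nearer to $\check p(x)$. Whenever that test errs, $|\check p(x)-p(x)|\ge\delta t^2/2$. ∎
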